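\documentclass[a4paper,10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{nota}[thm]{}
\newtheorem{example}[thm]{Example}

\newcommand{\la}{\longrightarrow}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
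\def\O{\mathcal O}
\def\md{\underline{d}}
\def\Wmd{W_{\md}(X)}
\def\Amd{A_{\md}(X)}
\def\Pb{\overline{P^{g-1}_X}}

\begin{document}
\begin{center}
{\bf\large Singularities of the Theta Divisor and of the Abel Loci\\ of a reduced curve}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent
{\it Abstract.}
We find the equations of the closure of the image of the Abel map of a reduced curve, for arbitrary singularities and every multidegree. We prove that this variety has a rational resolution in every characteristic, and that it is $F$-rational in positive characteristic. In particular the theta divisor of a stable multidegree is irreducible and normal, with rational or strongly $F$-regular singularities. Normality is then extended to the boundary of the normalized compactified Jacobian.

\bigskip

\section{Introduction}

Let $X$ be a reduced, connected, projective curve of arithmetic genus $g$, and let $\md$ be a multidegree on $X$. There are two natural loci of effective line bundles in $\Pic^{\md}X$. One is $\Wmd$, formed by the line bundles with a nonzero section. The other is the {\it Abel locus} $\Amd$, the closure of the set of classes of effective divisors supported at smooth points. For a smooth curve they coincide, and G.~Kempf \cite{Ke1} proved that they are normal and Cohen--Macaulay, with rational singularities. His method applies to integral curves as well. For a reducible curve the two loci usually differ.

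L.~Caporaso proved in \cite[Theorem 3.1.2]{Ca} that $\Wmd=\Amd$ if $X$ is nodal, $|\md|=g-1$ and $\md$ is stable. So in that case $\Wmd$ is an irreducible divisor, and she used this to find the components of the theta divisor of the compactified Jacobian. Earlier work on $\Wmd$ is due to A.~Beauville \cite{Be}. Still for nodal curves, J.~Coelho and E.~Esteves \cite{CE} listed the components of $\Wmd$ for semistable $\md$ of degree $g-1$, and K.~Christ \cite{Ch} studied its dimension in other degrees.

The singularities have been studied mostly in degree $g-1$. For a complex nodal curve, the compactified Jacobian and its theta divisor form a semi log canonical pair \cite{Al1}, \cite{Te}. The multiplicities of the theta divisor of an integral nodal curve are computed in \cite{CMK}. If $X$ is nodal with rational components, then $\Wmd$ is defined in a torus by a polynomial with square-free monomials, so the results of \cite{BMW} and \cite{CDNS} apply to it. For theta divisors of abelian varieties see \cite{EL} and, in positive characteristic, \cite{Wa}.

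In this paper we remove the three hypotheses of Caporaso's theorem and we strengthen its conclusion. Our main result (Theorem~\ref{main}) says that, for every reduced curve and every multidegree,
$$
\Amd=\{L\in\Pic^{\md}X:\ h^0(Z,L_Z)\neq 0\ \text{ for every subcurve } Z\subseteq X\}.
$$
This is an equality of schemes, when the conditions on the right are given by their determinantal equations. Moreover $\Amd$ is normal and Cohen--Macaulay, it has a rational resolution, and its tangent cones are reduced and Cohen--Macaulay. In positive characteristic it is $F$-rational. We prove all this for torsion-free sheaves of rank one, and deduce that every irreducible component of every $\Wmd$ has the same local properties (Corollary~\ref{comp}).

If $\md$ is stable of degree $g-1$, the conditions on proper subcurves hold by Riemann--Roch. So $\Wmd=\Amd$ whatever the singularities of $X$ are, and this divisor is irreducible and normal, with rational singularities. In positive characteristic it is strongly $F$-regular (Theorem~\ref{theta}). Its multiplicities are given in Corollary~\ref{mult}. The remaining hypothesis, that $X$ be reduced, cannot be dropped (Example~\ref{ribbon}).

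We then turn to the compactified Jacobian in degree $g-1$. Let $N$ be the normalization of one of its components containing a stable point. Theorem~\ref{bdry} shows that the theta divisor of $N$ is irreducible and normal. It has rational, or strongly $F$-regular, singularities as soon as $N$ does. This condition on $N$ holds for nodal curves; we do not study it for other curves.

The strategy is outlined in \ref{idea}. We use the wonderful models of C.~De~Concini and C.~Procesi \cite{DP}, and Kempf's collapsing of vector bundles \cite{Ke2}. Related collapsings and vanishing theorems appear in \cite{BF}, \cite{EFL} and \cite{Liu}. They are close to the results of M.~Brion \cite{Br} on multiplicity-free varieties, whose $F$-rationality is the subject of \cite{La}. We make no claim of novelty for the material of \ref{linked}, but we include the proofs.

The rest of this section fixes the notation. Section~2 contains the linear and commutative algebra, and does not involve $X$. Section~3 contains the main theorem and its consequences. Section~4 deals with the compactified Jacobian.

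\subsection{Notation and conventions}

\begin{nota}\label{notX}
The ground field $k$ is algebraically closed, of any characteristic. Varieties are integral, and $\PP(V)$ is the space of lines in $V$. A {\it curve} is a reduced projective scheme of pure dimension one, possibly disconnected. We fix a curve $X$, with irreducible components $C_1,\dots,C_\gamma$ and smooth locus $\dot X$. We set $\dot C_i=C_i\cap\dot X$ and $g=h^1(X,\O_X)$. A {\it subcurve} $Z$ is a nonempty union of components, and $Z^c$ is the union of the other components.

Let $J=J(X)$ be the group of line bundles of multidegree zero. It is a smooth variety with tangent space $H^1(X,\O_X)$. We fix a Poincar\'e bundle on $X\times J$. If $Y_1,\dots,Y_m$ are subcurves and no two of them share a component, then the restriction
\begin{equation}\label{res}
J\la J(Y_1)\times\dots\times J(Y_m)
\end{equation}
is smooth and surjective. Indeed $\O_X\to\bigoplus\O_{Y_j}$ has cokernel of finite length, so it is surjective on $H^1$.
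\end{nota}

\begin{nota}\label{notI}
A {\it sheaf} $I$ on $X$ is a torsion-free coherent sheaf of rank one on every component. For a subcurve $Z$, we denote by $I_Z$ the restriction of $I$ to $Z$ modulo torsion, and by $I^Z\subseteq I$ the subsheaf of sections supported on $Z$. Both are sheaves on $Z$, and $I/I^Z=I_{Z^c}$. A section of $I$ is {\it regular} if it vanishes identically on no component of $X$.
\end{nota}

\begin{nota}\label{rat}
We say that a variety $A$ {\it has a rational resolution} if it is Cohen--Macaulay and there is a proper birational morphism $\pi:T\to A$ with $T$ smooth and $\RR\pi_*\O_T=\O_A$. In characteristic zero this means that $A$ has rational singularities. In general, duality gives $\RR\pi_*\omega_T=\omega_A$, so the local rings of $A$ are pseudo-rational in the sense of \cite{LT}. The property passes to products and to varieties smooth over $A$.
\end{nota}

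In characteristic $p>0$ we use the following standard results; see \cite{Fe}, \cite{HH1}, \cite{HH2}, \cite{Sm}, \cite{Ve}.

\begin{fact}\label{Ffacts}
Let $(\O,\fm)$ be a local ring of dimension $d$, essentially of finite type over $k$.
\begin{enumerate}[(a)]
\item Being $F$-rational, and being Cohen--Macaulay and $F$-injective, are open conditions. They ascend along smooth morphisms, and they pass from $\O/(u)$ to $\O$ for a nonzerodivisor $u\in\fm$.
\item A Cohen--Macaulay domain $\O$ is $F$-rational if and only if the tight closure of zero in $H^d_\fm(\O)$ vanishes. This submodule is stable under Frobenius. It has finite length if $\Spec\O\smallsetminus\{\fm\}$ is $F$-rational.
\item A Gorenstein $F$-rational ring is strongly $F$-regular, hence $F$-pure. If $\O$ is regular, $\theta\ne0$ and $\O/(\theta)$ is $F$-pure, then $\theta^{q-1}\notin\fm^{[q]}$ for every power $q$ of $p$.
\item Let $\O$ be a domain and let $c\ne0$ be such that $\O[1/c]$ is strongly $F$-regular. If for some power $q>1$ of $p$ an $\O$-linear map $\O^{1/q}\to\O$ sends $c^{1/q}$ to $1$, then $\O$ is strongly $F$-regular.
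\end{enumerate}
\end{fact}

\subsection{Effective loci and Abel loci}

\begin{nota}\label{notW}
For a sheaf $I$ on $X$ we set
$$
W(I)=\{L\in J:\ h^0(X,I\otimes L)\ne0\}.
$$
The cohomology of $I\otimes L$ is computed, compatibly with base change, by a map $K^0\to K^1$ of vector bundles on $J$. The minors of size $\operatorname{rk}K^0$ generate a Fitting ideal, which gives $W(I)$ its scheme structure. Thus $W(I)=J$ if $\chi(I)>0$, and $W(I)$ is locally principal if $\chi(I)=0$.

Let $P(I)$ be the projective $J$-scheme of pairs $(L,\lambda)$, where $\lambda\subseteq H^0(I\otimes L)$ is a line. Let $T^\circ(I)$ be the open subscheme where $\lambda$ is spanned by a regular section. The {\it Abel locus} $A(I)\subseteq J$ is the closure of the image of $T^\circ(I)$, with its reduced structure.

If $G$ is a sheaf on a subcurve $Z$, then $W_X(G)$ and $A_X(G)$ denote the preimages in $J$ of $W(G)$ and $A(G)\subseteq J(Z)$. Sorting sections by their support gives an equality of sets
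\begin{equation}\label{union}
W(I)=\bigcup_{Z\subseteq X}A_X(I^Z).
\end{equation}
\end{nota}

Let $\nu:\wt X\to X$ be the normalization and let $\wt I$ be the line bundle $\nu^*I/\text{torsion}$. We call a regular section of $I\otimes L$ {\it good} if, as a section of $\wt I\otimes\nu^*L$, it has no zero over the singular points of $X$.

\begin{lemma}\label{irr}
The pairs given by good sections are dense in $T^\circ(I)$. The scheme $T^\circ(I)$ is irreducible if $\wt I$ has nonnegative multidegree, and empty otherwise.
\end{lemma}

\begin{proof}
We may assume $X$ connected, since $T^\circ(I)$ is a torus bundle over the product of the corresponding schemes for the connected components.

Let $s$ be a regular section of $I\otimes L$. Choose a reduced divisor $E=\sum p_j$ on $\dot X$, avoiding the zeros of $s$, such that $I\otimes L(E)$ is globally generated. Consider the tuples $(\sigma,(x_j))$, where $\sigma$ is a regular section of $I\otimes L(E)$ and the $x_j\in\dot X$ are distinct simple zeros of $\sigma$, with $x_j$ on the component of $p_j$. They form a scheme \'etale over $H^0(I\otimes L(E))$, which contains $(s,(p_j))$. It maps to $T^\circ(I)$ by $(\sigma,(x_j))\mapsto(L(E-\sum x_j),k\sigma)$. A general $\sigma$ is good, so the first assertion follows.

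Choose a line bundle $H$ such that $I\otimes H$ is globally generated and its sections surject onto $(I/\fc I)\otimes H$, where $\fc$ is the conductor ideal. The good sections form a nonempty open subset $U\subseteq H^0(I\otimes H)$. For $u\in U$ let $N_u\subseteq I$ be the subsheaf equal to $I$ on $\dot X$, and to the image of $u:H^{-1}\to I$ near the singular points. These two descriptions glue to a line bundle on $X\times U$, and $\nu^*N_u=\wt I$.

A good section of $I\otimes L$ identifies $L^{-1}$ with a subsheaf of $I$. At each singular point let $v$ be a local generator of this subsheaf. Since $v$ generates $\wt I$, we have $\fc I=\fc v$ there. Trivializing $H$ at these points, choose $u\in U$ congruent to each $v$ modulo $\fc I$. Then $u$ is a unit multiple of $v$. Hence $L^{-1}=N_u(-E')$, where $E'$ is an effective divisor on $\dot X$ having the multidegree $(e_i)$ of $\wt I$. Conversely, each such $N_u(-E')$ comes from a good section. So good sections exist if and only if all $e_i\ge0$, and then they are parametrized by the irreducible variety $U\times\prod\dot C_i^{e_i}$.
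\end{proof}

If $I$ is a line bundle of multidegree $\md$, the lemma shows that $L\mapsto I\otimes L$ identifies $A(I)$ with $\Amd$. Of course it identifies $W(I)$ with $\Wmd$.

\subsection{Stable and semistable sheaves}

\begin{nota}\label{stab}
A sheaf $I$ is {\it semistable} if $\chi(I)=0$ and $\chi(I_Z)\ge0$ for every subcurve $Z$. It is {\it stable} if moreover $\chi(I_Z)>0$ for every $Z\ne X$. For line bundles on a connected nodal curve these are the conditions of \cite[1.3.1]{Ca}.

If $I$ is semistable and $\chi(I_Z)=0$ with $Z\neq X$, then $I_Z$ and $I^{Z^c}$ are semistable. So a semistable sheaf has a filtration whose quotients are stable sheaves $G_1,\dots,G_m$, on subcurves $Y_1,\dots,Y_m$ which partition the components of $X$. The determinant of cohomology is multiplicative, so a local equation of $W(I)$ is the product of local equations of the $W_X(G_j)$. We write
\begin{equation}\label{JH}
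W(I)=W_X(G_1)+\dots+W_X(G_m).
\end{equation}
\end{nota}

\begin{nota}\label{idea}
On an integral curve $P(I)$ is smooth, and Kempf's proof starts from there. On a reducible curve $P(I)$ can be singular, even if $I$ is stable (Example~\ref{dollar}). We replace it with a scheme $T(I)$ which records a line of sections on {\it every} subcurve, compatibly with restriction. A tangent space computation shows that $T(I)$ is smooth.

After a smooth base change, $T(I)$ is the pull-back of a vector bundle over a wonderful model. This bundle collapses onto an affine variety $R$, defined by linear algebra alone. We compute the equations and the Hilbert function of $R$. The smoothness of $T(I)$ then allows us to transfer the information to $A(I)$ and to its tangent cones.
\end{nota}

\section{Algebraic groundwork}

\subsection{Linked lines}\label{linked}

\begin{nota}\label{arr}
An {\it arrangement} is a finite nonempty family of nonzero finite dimensional vector spaces $V_i$, $i\in\Lambda$, with a subspace $V\subseteq\bigoplus V_i$ which surjects onto every $V_i$. For $\emptyset\ne S\subseteq\Lambda$, let $V_S$ be the image of $V$ in $\bigoplus_{i\in S}V_i$ and let $K_S=\ker(V\to V_S)$. We denote by
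$$
M=M(V)\subseteq\prod_S\PP(V_S)
$$
the closed subscheme of families of lines $(\lambda_S)$ such that $\lambda_S$ maps into $\lambda_{S'}$ whenever $S'\subseteq S$. The map $\lambda_S\to\lambda_{S'}$ is allowed to vanish. We also write $\lambda_S$ for the tautological line bundles on $M$.

A point of $M$ has a {\it type} $\Lambda=S_1\supsetneq\dots\supsetneq S_m\supsetneq S_{m+1}=\emptyset$, where $S_{j+1}$ is the set of $i\in S_j$ such that $\lambda_{S_j}\to\lambda_i$ vanishes.
\end{nota}

\begin{lemma}\label{M}
\begin{enumerate}[(i)]
\item $M$ is a smooth rational projective variety of dimension $\dim V-1$, and $H^q(M,\O_M)=0$ for $q>0$.
\item The points of type $(S_j)$ form a subscheme locally defined by $m-1$ equations. It is isomorphic to the open subset of $\prod_{j=1}^m\PP(\ker(V_{S_j}\to V_{S_{j+1}}))$ where the $j$-th line has nonzero image in $V_i$ for all $i\in S_j\smallsetminus S_{j+1}$. Here $V_\emptyset=0$.
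\item Let $\ell\in V_i^*$ be general, and let $M'\subset M$ be the zero scheme of the induced section of $\lambda_i^{-1}$. If $\dim V_i=1$ then $M'$ is empty. Otherwise $M'=M(V')$, where $V'\subset V$ is the kernel of $\ell$ and $V'_j$ is its image in $V_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a type which occurs. Consider the open subset of $M$ where $\lambda_{S_j}\to\lambda_i$ is nonzero for all $j$ and all $i\in S_j\smallsetminus S_{j+1}$. On it, $\lambda_S$ is the isomorphic image of $\lambda_{S_j}$, where $j$ is the largest index with $S\subseteq S_j$. Conversely, given compatible lines $\lambda_{S_1},\dots,\lambda_{S_m}$ satisfying the open condition, this rule defines a point of $M$. So our open subset is open in the scheme of such chains of lines.

That scheme is a tower of projective bundles of dimension $\dim V-1$: one chooses $\lambda_{S_m}$, then $\lambda_{S_{m-1}}$ inside its preimage, and so on. Its general point is determined by a general line of $V$. Hence $M$ is smooth, irreducible and birational to $\PP(V)$. The groups $H^q(\O)$ are birational invariants of smooth projective varieties, in every characteristic \cite{CR}. This proves (i). The equations in (ii) are the maps $\lambda_{S_j}\to\lambda_{S_{j+1}}$ for $j<m$.

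In (iii) the first case is clear, so let $\dim V_i\ge2$. If $K_S\not\subseteq K_i$, then $\ell$ is nonzero on $K_S$, so $V'_S=V_S$. If $K_S\subseteq K_i$, then $V'_S$ is the kernel of $\ell$ on $V_S$, which is nonzero. In this case $V_{S\cup\{i\}}\to V_S$ is an isomorphism and identifies $\lambda_{S\cup\{i\}}$ with $\lambda_S$. So the equation $\ell(\lambda_i)=0$ holds if and only if $\lambda_S\subseteq V'_S$ for all $S$. This is valid for points with values in any $k$-scheme.
\end{proof}

Let $D$ be any finite set with a map $\alpha\mapsto i(\alpha)$ to $\Lambda$. We write $V_\alpha=V_{i(\alpha)}$ and $\lambda_\alpha=\lambda_{i(\alpha)}$. For $\beta\subseteq D$ we set $\O(-\beta)=\bigotimes_{\alpha\in\beta}\lambda_\alpha$. Let $M_\beta$ be the image of the projection
$$
\phi_\beta:M\la\PP_\beta=\prod_{\alpha\in\beta}\PP(V_\alpha).
$$

\begin{lemma}\label{van}
\begin{enumerate}[(i)]
\item $H^q(M,\O(-\beta))=0$ if $q\ge\#\beta>0$.
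\item $\RR\phi_{\beta*}\O_M=\O_{M_\beta}$.
\item $H^q(M,\O(-\beta))=0$ if $q<\dim M_\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha\in\beta$ and $\beta'=\beta\smallsetminus\{\alpha\}$. A general form on $V_\alpha$ gives an exact sequence
\begin{equation}\label{cut}
0\la\O_M(-\beta)\la\O_M(-\beta')\la\O_{M'}(-\beta')\la0,
\end{equation}
with $M'$ as in \ref{M}(iii). We prove (i) and (iii) by induction on $\#\beta$, for all arrangements at once.

(i) If $\#\beta=1$, then $H^0(\O_M)\to H^0(\O_{M'})$ is onto and both sheaves have no higher cohomology, so (i) holds. If $\#\beta>1$, then $H^{q-1}(\O_{M'}(-\beta'))$ and $H^q(\O_M(-\beta'))$ vanish by induction.

(ii) A closed point $y\in\PP_\beta$ is cut out by a regular sequence of linear forms on the factors. Let $K$ be the pull-back to $M$ of their Koszul complex. Its term of degree $-j$ is a sum of tensor products of $j$ of the bundles $\lambda_\alpha$, with repetitions allowed. Since $D$ is arbitrary, (i) applies to these terms. So $H^q(M,K)=0$ for $q>0$, and $H^0(\O_M)\to H^0(M,K)$ is onto.

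Let $Q$ be the cone of $\O_{\PP_\beta}\to\RR\phi_{\beta*}\O_M$. By the projection formula, we have just shown that $Q\otimes^{\LL}k(y)$ has no cohomology in degrees $\ge0$, for every $y$. By Nakayama's lemma neither has $Q$. So the higher direct images vanish, and $\phi_{\beta*}\O_M$ is a reduced quotient of $\O_{\PP_\beta}$.

(iii) There is nothing to prove if $\beta=\emptyset$. Suppose $\dim M_\beta>\dim M_{\beta'}$. Then every fiber of $M_\beta\to M_{\beta'}$ is a closed subset of $\PP(V_\alpha)$ of positive dimension, so it meets every hyperplane. Hence $M'$ surjects onto $M_{\beta'}$. By (ii) for $M$ and for $M'$, the last map of (\ref{cut}) is an isomorphism on cohomology. So $\O(-\beta)$ has no cohomology at all.

Suppose $\dim M_\beta=\dim M_{\beta'}=\kappa$. The divisor $M'$ is a general member of a linear system without base points. If it is not empty, it meets the open set where the fibers of $\phi_{\beta'}$ have dimension $\dim M-\kappa$, so $\dim\phi_{\beta'}(M')\ge\kappa-1$. By induction $H^{q-1}(\O_{M'}(-\beta'))$ and $H^q(\O_M(-\beta'))$ vanish for $q<\kappa$, and we conclude by (\ref{cut}).
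\end{proof}

\subsection{The resultant variety}

\begin{nota}\label{notR}
Set $\A=\prod_{\alpha\in D}V_\alpha^*$. The equations $\ell_\alpha(\lambda_\alpha)=0$ define a subscheme $\wt R\subset\A\times M$ of codimension $\#D$, which is a vector bundle over $M$. Let $\pi:\wt R\to\A$ be the projection, let $R$ be its image, and let $c$ be the codimension of $R$. The ring $k[\A]$ is $\Z^D$-graded, and the ideal $\fa$ of $R$ is a homogeneous prime.

For $\ell=(\ell_\alpha)\in\A$ and $\emptyset\ne S\subseteq\Lambda$, the forms $\ell_\alpha$ with $\alpha\in D_S=\{\alpha:i(\alpha)\in S\}$ give a linear map $\ell_S:V_S\to k^{D_S}$. We have
\begin{equation}\label{Rset}
\ell\in R\iff\ker\ell_S\ne0\ \text{ for every } S.
\end{equation}
Indeed, if $(\ell,\lambda)\in\wt R$ then $\lambda_S\subseteq\ker\ell_S$. Conversely, start from $S_1=\Lambda$, choose a line in $\ker\ell_{S_j}$, and let $S_{j+1}\subsetneq S_j$ be the set of $i$ for which its image in $V_i$ is zero. By \ref{M}(ii) these lines define a point $\lambda\in M$, and $(\ell,\lambda)\in\wt R$.
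\end{nota}

\begin{prop}\label{R}
\begin{enumerate}[(i)]
\item $\RR\pi_*\O_{\wt R}=\O_R$.
\item $R$ is Cohen--Macaulay.
\item The minors of size $\dim V_S$ of the maps $\ell_S$ generate $\fa$.
\item Choose one coordinate $w_\alpha$ on each $V_\alpha^*$. Then $\fa$ has the $\Z^D$-graded Hilbert function of an ideal generated by square-free monomials in the $w_\alpha$.
\end{enumerate}
\end{prop}

\begin{proof}
The sheaf $\O_{\wt R}$ is resolved on $\A\times M$ by a Koszul complex, whose term of degree $-j$ is $\bigoplus_{\#\beta=j}\O(-\beta)$. By \ref{M}(i) and \ref{van}(i), the higher direct images of $\O_{\wt R}$ vanish and $\O_\A\to\pi_*\O_{\wt R}$ is onto. As $\wt R$ is integral, (i) follows.

The differentials of the Koszul complex vanish over the origin of $\A$. So (i) and base change give
\begin{equation}\label{tor}
\Tor_j^{k[\A]}(k[R],k)=\bigoplus_{\beta\subseteq D}H^{\#\beta-j}(M,\O(-\beta)).
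\end{equation}
The complex is equivariant for $(k^*)^D$. Hence the summand indexed by $\beta$ has degree one in the $\ell_\alpha$ with $\alpha\in\beta$, and degree zero in the others.

(ii) The pairs $(\ell,y)\in\A\times M_\beta$ with $\ell_\alpha(y_\alpha)=0$ for all $\alpha\in\beta$ form a variety of dimension $\dim\A-\#\beta+\dim M_\beta$. Its image in $\A$ contains $R$, so $c\ge\#\beta-\dim M_\beta$. By \ref{van}(iii), the group (\ref{tor}) vanishes for $j>c$. Thus $k[R]$ has projective dimension at most $c$, and is Cohen--Macaulay.

(iii) The minors lie in $\fa$, by (\ref{Rset}). Let $F$ be a homogeneous minimal generator of $\fa$. By (\ref{tor}), $F$ is multilinear in the $\ell_\alpha$, $\alpha\in\beta$, for some $\beta$ with $H^{\#\beta-1}(M,\O(-\beta))\ne0$. So $F$ vanishes on the variety $R_\beta$ defined as $R$, with $\beta$ in place of $D$.

If $\#\beta\ge2$, then (\ref{cut}) and \ref{van}(i) give $H^{\#\beta'-1}(M',\O(-\beta'))\ne0$. In particular $M'\ne\emptyset$, and the argument can be repeated on $M'$. So for every $\alpha_0\in\beta$, cutting $M$ successively by general forms indexed by $\beta\smallsetminus\{\alpha_0\}$ gives a nonempty variety $M(V'')$. Put $S_0=i(\beta)$. We draw two conclusions.

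First, $V''$ has codimension $\#\beta-1$ in $V$ and strictly contains $K_{S_0}$. So $\dim V_{S_0}\ge\#\beta$.

Second, $R_{\beta\smallsetminus\{\alpha_0\}}$ is the whole space, for every $\alpha_0$. So in the description (\ref{Rset}) of $R_\beta$, the conditions with $S\not\supseteq S_0$ always hold. Those with $S\supseteq S_0$ follow from the one for $S_0$.

Therefore $R_\beta$ is the locus where $V_{S_0}\to k^\beta$ is not injective. Since $F\ne0$, we must have $\dim V_{S_0}=\#\beta$, and $R_\beta$ is the zero set of the determinant of this map. The determinant is multilinear, so it has no repeated factor, and it divides $F$. It is one of the minors in the statement.

(iv) By (\ref{tor}), the numerator of the Hilbert series of $k[R]$ is
$$
\chi\Bigl(M,\prod_{\alpha\in D}(1-t_\alpha\lambda_\alpha)\Bigr)=\sum_{\beta\subseteq D}\ \chi\Bigl(M,\prod_{\alpha\in\beta}(1-\lambda_\alpha)\Bigr)\prod_{\alpha\in\beta}t_\alpha\prod_{\alpha\notin\beta}(1-t_\alpha),
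$$
where we compute in the Grothendieck group of $M$. Now $\prod_{\alpha\in\beta}(1-\lambda_\alpha)$ is the class of the structure sheaf of the section of $M$ by general forms indexed by $\beta$. By \ref{M}, its Euler characteristic is $1$ if this section is nonempty, and $0$ otherwise. The sets $\beta$ giving $1$ form a simplicial complex. The sum above is the numerator of the Hilbert series of its Stanley--Reisner ring.
\end{proof}

\begin{prop}\label{bc}
Let $B$ be a smooth variety and $f:B\to\A$ a morphism. Assume that $T=B\times_\A\wt R$ is smooth, of pure codimension $\#D$ in $B\times M$, and let $\pi:T\to B$ be the projection. Then $\RR\pi_*\O_T=\O_{f^{-1}(R)}$. The scheme $f^{-1}(R)$ is normal and Cohen--Macaulay, of pure codimension $c$ in $B$.
\end{prop}

\begin{proof}
The pull-back of the Koszul complex resolves $\O_T$. Base change for the flat projective morphism $\A\times M\to\A$ gives $\RR\pi_*\O_T=\LL f^*\O_R$. The left side lives in degrees $\ge0$ and the right side in degrees $\le0$. So both are equal to $\O_{f^{-1}(R)}$. As $T$ is normal, so is $f^{-1}(R)$.

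The complex $\LL f^*\O_R$ is computed by the Koszul complex, on $B\times R$, of the $\dim\A$ equations of the graph of $f$. Since its higher homology vanishes, these equations form a regular sequence at each point of their zero scheme, which is $f^{-1}(R)$. We conclude by \ref{R}(ii).
\end{proof}

\subsection{Tangent cones}

A $\Z^D$-graded ideal of $k[\A]$ is called {\it Cartwright--Sturmfels} if it has the Hilbert function of a radical ideal $\mathfrak j$ fixed by the standard Borel subgroup of $\prod GL(V_\alpha)$. By \ref{R}(iv), with $w_\alpha$ the first coordinate of each block, $\fa$ is Cartwright--Sturmfels. We shall use the following results.

\begin{fact}\label{CS}
\begin{enumerate}[(a)]
\item The multigraded generic initial ideal of a Cartwright--Sturmfels ideal is $\mathfrak j$, and all of its initial ideals are square-free. Adding to it a $\Z^D$-homogeneous linear form gives a Cartwright--Sturmfels ideal \cite[\S1]{CDG}.
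\item Let $\mathfrak b$ be a homogeneous ideal of a polynomial ring with a square-free initial ideal. The quotient by $\mathfrak b$ is Cohen--Macaulay if and only if the quotient by that initial ideal is \cite{CV}. In positive characteristic the quotient by $\mathfrak b$ is $F$-injective \cite{KV}.
\item If the initial forms of elements $u_1,\dots,u_r$ of a local ring $\O$ are a regular sequence in $\gr\O$, then $\gr(\O/(u_1,\dots,u_r))$ is the quotient of $\gr\O$ by these forms \cite{VV}.
\item If $\O$ is a pseudo-rational local ring of dimension $d\ge2$ and $G=\gr\O$ is Cohen--Macaulay, then $H^d_{G_+}(G)$ vanishes in all degrees $\ge0$. Indeed, the Rees algebra of the maximal ideal is Cohen--Macaulay by \cite[Theorem 5]{Li}, and the vanishing follows by \cite{GS}.
\end{enumerate}
\end{fact}

\begin{prop}\label{cone}
In the situation of \ref{bc}, assume that $B$ is a product of smooth affine curves $B_\alpha$, $\alpha\in D$, and that $f$ is a product of maps $f_\alpha:B_\alpha\to V_\alpha^*$. Let $b\in f^{-1}(R)$, and assume that $f_\alpha(b_\alpha)$ and the derivative $f_\alpha'(b_\alpha)$ are linearly independent for every $\alpha$.

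Then the tangent cone of $f^{-1}(R)$ at $b$ is Cohen--Macaulay, and its ideal has a square-free initial ideal. Moreover $\mult_bf^{-1}(R)=\mult_{f(b)}R$.
\end{prop}

\begin{proof}
Complete $f_\alpha(b_\alpha),f'_\alpha(b_\alpha)$ to a basis of $V_\alpha^*$, and let $z_\alpha,x_\alpha,y_{\alpha1},y_{\alpha2},\dots$ be the dual coordinates. Multiplying $f_\alpha$ by an invertible function changes neither $T$ nor $f^{-1}(R)$. So, shrinking $B$, we may assume $z_\alpha\circ f=1$. Then the $x_\alpha\circ f$ are local coordinates at $b$, and the $y_{\alpha j}\circ f$ vanish to order at least two.

Let $R_1$ be the slice of $R$ where all $z_\alpha=1$. Near $f(b)$ we have $R\cong(k^*)^D\times R_1$. Let $C$ be the tangent cone of $R_1$ at $f(b)$, that is, at $x=y=0$.

\smallskip\noindent{\it Step 1. $C$ is Cohen--Macaulay, and the ideal of $C\cap\{y=0\}$ in $k[x]$ has a square-free initial ideal.}

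Let $\fa_0$ be the initial ideal of $\fa$ for the weight which selects the terms of highest total degree in $z$. It has the Hilbert function of $\fa$, so it is Cartwright--Sturmfels with the same generic initial ideal. By \ref{R}(ii) and \ref{CS}(b), $k[\A]/\fa_0$ is Cohen--Macaulay. In a $\Z^D$-homogeneous polynomial, the terms of highest degree in $z$ are those of lowest degree in $x,y$. So $C$ is the slice $z=1$ of the scheme defined by $\fa_0$, and $(k^*)^D\times C$ is open in that scheme. Hence $C$ is Cohen--Macaulay.

By \ref{CS}(a), the ideal $\fa_0+(y)$ has a $\Z^D$-homogeneous Gr\"obner basis with square-free leading terms, for a lexicographic order with $y>x>z$. Setting $y=0$ and $z=1$ gives a Gr\"obner basis of the ideal of $C\cap\{y=0\}$, with square-free leading terms.

\smallskip\noindent{\it Step 2. As a set, $C\cap\{y=0\}$ is contained in the tangent cone of $f^{-1}(R)$.}

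Let $(\xi,0)\in C$ with $\xi\ne0$. Take an arc on the blow-up of $R_1$ at $f(b)$, passing through the point defined by $(\xi,0)$ and not contained in the exceptional divisor. Its image is a $k[[t]]$-point $\ell(t)$ of $R_1$. Since $\wt R\to R$ is proper and surjective, after a finite extension of $k[[t]]$ it lifts to a point $(\ell(t),\lambda(t))$ of $\wt R$. Rescaling $\xi$, we have $x(t)\equiv t^e\xi$ and $y(t)\equiv0$ modulo $t^{e+1}$, for some $e\ge1$.

Let $b(t)$ be the arc of $B$ with coordinates $t^e\xi$. Then $f(b(t))\equiv\ell(t)$ modulo $t^{e+1}$. So $(b(t),\lambda(t))$ is a $k[t]/(t^{e+1})$-point of $T$. As $T$ is smooth, it extends to a $k[[t]]$-point. The image of the latter is an arc of $f^{-1}(R)$ with leading term $t^e\xi$. So $\xi$ lies in the tangent cone.

\smallskip\noindent{\it Step 3. Conclusion.}

By Step 2 and \ref{bc}, $C\cap\{y=0\}$ has dimension at most $\#D-c$. This is $\dim C$ minus the number of variables $y$. Since $C$ is Cohen--Macaulay, these variables are a regular sequence on $C$. The completion of $f^{-1}(R)$ at $b$ is defined in that of $R_1$ by equations $y_{\alpha j}=h_{\alpha j}(x_\alpha)$, with $h_{\alpha j}$ of order at least two. By \ref{CS}(c), its tangent cone is the scheme $C\cap\{y=0\}$, which has the same degree as $C$. All the assertions follow from Step 1.
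\end{proof}

The next lemma is a variant of the graded criterion of R.~Fedder and K.-i.~Watanabe \cite{FW}.

\begin{lemma}\label{Frat}
Let $A$ be a variety of characteristic $p>0$ with a rational resolution. If the tangent cones of $A$ at all closed points are Cohen--Macaulay and $F$-injective, then $A$ is $F$-rational.
\end{lemma}

\begin{proof}
Suppose not. Let $Z$ be an irreducible component of the locus where $A$ is not $F$-rational, and let $(\O,\fm)$ be the local ring of $A$ at its generic point. Since $A$ is normal, $d=\dim\O\ge2$. Set $G=\gr\O$.

Let $a$ be a general closed point of $Z$. Then $Z$ is smooth at $a$, and the normal cone of $A$ along $Z$ is flat over $Z$ near $a$. So the tangent cone of $A$ at $a$ is the product of an affine space with the fiber of this normal cone over $a$; see \cite[Chapter II]{Hi}. That fiber is therefore Cohen--Macaulay and $F$-injective. By \ref{Ffacts}(a), so is the normal cone near the vertex over $a$, hence at the vertex of its generic fiber $\Spec G$. Thus $G$ is Cohen--Macaulay, and Frobenius acts injectively on $H=H^d_{G_+}(G)$. By \ref{CS}(d), $H$ lives in negative degrees.

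Choose $z_1,\dots,z_d\in\fm$ whose initial forms $\bar z_j$ are a regular sequence of degree one. Write $\mathfrak q_n=(z_1^n,\dots,z_d^n)$ and $\bar{\mathfrak q}_n=(\bar z_1^n,\dots,\bar z_d^n)$. By \ref{CS}(c), $\bar{\mathfrak q}_n$ is the ideal of initial forms of $\mathfrak q_n$.

By \ref{Ffacts}(b), $H^d_\fm(\O)$ has a nonzero Frobenius-stable submodule killed by some $\fm^r$. Let $[u/(z_1\cdots z_d)^n]$ be a nonzero element of it, where $u$ is chosen of maximal order in its class modulo $\mathfrak q_n$. Then the initial form $\bar u$ is not in $\bar{\mathfrak q}_n$. So $\eta=[\bar u/(\bar z_1\cdots\bar z_d)^n]$ is a nonzero homogeneous element of $H$.

For every power $q$ of $p$ we have $\fm^ru^q\subseteq\mathfrak q_{nq}$, hence $G_+^r\bar u^q\subseteq\bar{\mathfrak q}_{nq}$. So $G_+^r$ kills all the Frobenius powers of $\eta$. These are nonzero and have distinct degrees, because $\deg\eta<0$. But $H$ is Artinian, so the submodule killed by $G_+^r$ has finite length. This is a contradiction.
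\end{proof}

\section{Equations and singularities}

\subsection{Linked sections}

\begin{nota}\label{notT}
Let $I$ be a sheaf on $X$. We denote by $T(I)$ the scheme of the data $(L,(\lambda_Z))$, where $L\in J$, each $\lambda_Z\subseteq H^0(Z,I_Z\otimes L)$ is a line, $Z$ runs over all subcurves, and $\lambda_Z$ restricts into $\lambda_{Z'}$ whenever $Z'\subseteq Z$. It is a closed subscheme of the fiber product over $J$ of the schemes of lines in the spaces $H^0(I_Z\otimes L)$. So the projection $\pi:T(I)\to J$ is projective.
\end{nota}

\begin{nota}\label{chart}
Let $D=\sum p_\alpha$ be a reduced divisor on $\dot X$, of degree $n$ on every component. We also regard $D$ as a set of indices, with $p_\alpha\in C_{i(\alpha)}$. If $n$ is large, then for any such $D$ the following hold. The sheaves $I_Z(D)$ and $I^Z(D)$ have no $H^1$. The sections of $I_{C_i}(D)$ surject onto the first order jets at each point of $\dot C_i$. For all $L\in J$, the bundle $L(D)$ is very ample and has no $H^1$.

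Let $B\subset\prod_\alpha\dot C_{i(\alpha)}$ be the set of tuples of distinct points, and let
$$
\varphi:B\la J,\qquad(x_\alpha)\mapsto\O_X\bigl(D-\textstyle\sum x_\alpha\bigr).
$$
This map is smooth because $H^1(\O_X(\sum x_\alpha))=0$. It is surjective by Bertini's theorem.

The spaces $V=H^0(I(D))$ and $V_i=H^0(I_{C_i}(D))$ form an arrangement. Identifying subcurves with sets of components, we have $V_Z=H^0(I_Z(D))$. Trivialize $I(D)$ locally on each factor. Evaluation at the $x_\alpha$ then gives, locally on $B$, a map $f=(f_\alpha)$ to $\A$. The value and the derivative of each $f_\alpha$ are everywhere independent.

The map $f(x)_Z:V_Z\to k^{D_Z}$ computes the cohomology of $I_Z\otimes\varphi(x)$, compatibly with base change. Using \ref{R}(iii) we obtain, locally on $B$,
\begin{equation}\label{dict}
B\times_JT(I)=B\times_\A\wt R\qquad\text{and}\qquad\varphi^{-1}\Bigl(\bigcap_ZW_X(I_Z)\Bigr)=f^{-1}(R).
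\end{equation}
\end{nota}

\begin{prop}\label{T}
$T(I)$ is either empty or a smooth variety of dimension $g+\chi(I)-1$. It contains $T^\circ(I)$ as a dense open subset, and $\pi(T(I))=A(I)$.
\end{prop}

\begin{proof}
Set $e=g+\chi(I)-1$. We have $\dim M=\chi(I)+\#D-1$, and $B\times_\A\wt R$ is defined by $\#D$ equations in $B\times M$. So by (\ref{dict}), $T(I)$ has dimension at least $e$ at every point.

Each point of $T(I)$ has a type $X=Z_1\supsetneq\dots\supsetneq Z_m\supsetneq\emptyset$, defined as in \ref{arr}. Let $G_j=\ker(I_{Z_j}\to I_{Z_{j+1}})$. The $G_j$ are sheaves on subcurves which partition the components of $X$, and $\sum\chi(G_j)=\chi(I)$. By \ref{M}(ii), the points of this type form a subscheme $\Sigma$, locally defined in $T(I)$ by $m-1$ equations. It parametrizes the tuples $(L,ks_1,\dots,ks_m)$, with $s_j$ a regular section of $G_j\otimes L$.

Consider the first order deformation of $L$ given by $\xi\in H^1(\O_X)$. The section $s_j$ extends to it if and only if $\xi\cdot s_j=0$ in $H^1(G_j\otimes L)$. The extensions of the line $ks_j$ then form a torsor under $H^0(G_j\otimes L)/ks_j$. The map
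$$
(s_1,\dots,s_m):\O_X\la\bigoplus_jG_j\otimes L
$$
is an isomorphism at every generic point of $X$, so it is surjective on $H^1$. Therefore the tangent space of $\Sigma$ has dimension
$$
g-\sum_jh^1(G_j\otimes L)+\sum_j\bigl(h^0(G_j\otimes L)-1\bigr)=e-(m-1).
$$
It follows that the tangent space of $T(I)$ has dimension at most $e$. So $T(I)$ is smooth of pure dimension $e$. It also follows that $\dim\Sigma<e$ if $m>1$. The points with $m=1$ form $T^\circ(I)$, which is thus dense. By Lemma~\ref{irr}, $T(I)$ is irreducible or empty. As $\pi$ is proper, its image is $A(I)$.
\end{proof}

\subsection{The Abel loci}

\begin{thm}\label{main}
Let $X$ be a reduced projective curve over an algebraically closed field, and let $I$ be a torsion-free sheaf of rank one on $X$. Then, as subschemes of $J$,
\begin{equation}\label{eq}
A(I)=\bigcap_{Z\subseteq X}W_X(I_Z).
\end{equation}
If $A(I)$ is not empty, it is irreducible and has the following properties.
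\begin{enumerate}[(i)]
\item It is normal and Cohen--Macaulay, and it has a rational resolution.
\item Its tangent cones at closed points are reduced and Cohen--Macaulay.
\item If the characteristic is positive, it is $F$-rational.
\end{enumerate}
Moreover $\RR\pi_*\O_{T(I)}=\O_{A(I)}$.
\end{thm}

\begin{proof}
Let $A'$ be the right side of (\ref{eq}). By (\ref{dict}) and Proposition~\ref{T}, we can apply Proposition~\ref{bc} locally on $B$. Since $\varphi$ is smooth and surjective, $A'$ is normal and Cohen--Macaulay, and $\RR\pi_*\O_{T(I)}=\O_{A'}$. In particular $A'$ is reduced and is the image of $T(I)$. So $A'=A(I)$, and it is irreducible or empty.

Next we construct a rational resolution. We use induction on the number of components of $X$ and then on $\dim T(I)$. Suppose that $h^0(I\otimes L)=1$ for a general $L\in A(I)$. Then the generator of $H^0(I\otimes L)$ is regular and determines every $\lambda_Z$. So $T(I)\to A(I)$ is generically finite. It is birational because $\pi_*\O_{T(I)}=\O_{A(I)}$, and we are done.

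Otherwise $h^0(I\otimes L)\ge2$ for every $L\in A(I)$. Fix $x\in\dot X$; then $A(I)\subseteq W(I(-x))$. By (\ref{union}) there is a subcurve $Z$ with
$$
A(I)\subseteq A_X(I(-x)^Z)\subseteq A_X(I^Z).
$$
If $Z=X$, then $A(I)=A(I(-x))$, and induction applies. If $Z\ne X$, we claim that
\begin{equation}\label{split}
A(I)=A_X(I^Z)\cap A_X(I_{Z^c}).
\end{equation}
The inclusion $\subseteq$ holds because regular sections restrict to regular sections. Conversely, let $L$ lie in the right side and let $Y$ be a subcurve. If $Y\subseteq Z^c$, then $I_Y\otimes L$ has a nonzero section, by (\ref{eq}) for $I_{Z^c}$. If not, let $Y'$ be the union of the components common to $Y$ and $Z$. Then $(I^Z)_{Y'}\otimes L$ has a nonzero section, and it is a subsheaf of $I_Y\otimes L$. So $L\in A(I)$ by (\ref{eq}), and (\ref{split}) holds as sets.

The right side of (\ref{split}) is the preimage of $A(I^Z)\times A(I_{Z^c})$ under the smooth map (\ref{res}). So it is reduced, and by induction it has a rational resolution. This proves (i).

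Finally, Proposition~\ref{cone} applies at every closed point $b$ of $\varphi^{-1}(A(I))$. The tangent cone at $b$ is thus Cohen--Macaulay and reduced. In positive characteristic it is $F$-injective, by \ref{CS}(b). It is the product of an affine space with the tangent cone of $A(I)$ at $\varphi(b)$, which therefore has the same properties. This proves (ii), and (iii) follows from Lemma~\ref{Frat}.
\end{proof}

\begin{cor}\label{comp}
Every irreducible component of $W(I)$, with its reduced structure, has properties (i)--(iii). In particular this holds for every component of $\Wmd$, for every multidegree $\md$.
\end{cor}

\begin{proof}
By (\ref{union}), it is an irreducible component of some $A_X(I^Z)$. This scheme is smooth over $A(I^Z)$, hence normal. So its irreducible components are open in it, and they inherit (i)--(iii).
\end{proof}

\subsection{Degree $g-1$}

\begin{thm}\label{theta}
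Let $I$ be a stable sheaf on a reduced projective curve $X$. Then $W(I)=A(I)$ as schemes. This locus is empty if $\wt X=\PP^1$ and $I=\nu_*\O(-1)$. In all other cases:
\begin{enumerate}[(i)]
\item $W(I)$ is an irreducible normal divisor, and $h^0(I\otimes L)=1$ for a general $L\in W(I)$;
\item $\pi:T(I)\to W(I)$ is a rational resolution;
\item if the characteristic is positive, $W(I)$ is strongly $F$-regular.
\end{enumerate}
\end{thm}

\begin{proof}
For $Z\ne X$ we have $\chi(I_Z)>0$, so $W_X(I_Z)=J$. Thus (\ref{eq}) reads $A(I)=W(I)$.

If $X$ is reducible, each $I_{C_i}$ has a nonzero section, so $\wt I$ has nonnegative multidegree. If $X$ is irreducible, then $\chi(\wt I)\ge\chi(I)=0$, so $\deg\wt I<0$ exactly in the excluded case. By Lemma~\ref{irr}, $W(I)$ is nonempty in all other cases.

Now $W(I)$ is locally principal, and it is the image of $T(I)$, which has dimension $g-1$. So it is a divisor and $\pi$ is generically finite. The general fiber contains a nonempty open subset of $\PP(H^0(I\otimes L))$, so $h^0(I\otimes L)=1$. Now (i) and (ii) follow from Theorem~\ref{main} and its proof. For (iii) use \ref{main}(iii) and \ref{Ffacts}(c).
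\end{proof}

By (\ref{JH}) and (\ref{res}), if $I$ is only semistable then $W(I)$ is a reduced divisor, possibly empty. Its local equation is a product of equations of divisors as in the theorem, in disjoint sets of coordinates.

\begin{cor}\label{mult}
Let $I$ be stable and $L\in W(I)$. Then $\mult_LW(I)$ is the least $r$ for which there are points $p_j,q_j\in\dot X$, $1\le j\le r$, with $p_j$ and $q_j$ on the same component, such that
$$
h^0\bigl(X,I\otimes L(\textstyle\sum p_j-\sum q_j)\bigr)=0.
$$
\end{cor}

\begin{proof}
Replacing $I$ with $I\otimes L$, we may assume $L=\O_X=\varphi(b)$, where $b=(p_\alpha)$. For $Z\ne X$ we have $\dim V_Z>\#D_Z$. So by \ref{R}(iii), $R$ is defined by the determinant of $\ell_X:V\to k^D$. By \ref{cone}, $\mult_LW(I)$ is the order of this determinant at $f(b)$.

By multilinearity, that order is the least number of forms $f_\alpha(p_\alpha)$ which must be replaced, each by another element of its space $V_\alpha^*$, to make the determinant nonzero. Evaluations at general points $q_\alpha$ span $V_\alpha^*$, so we may take the new forms of this kind. We obtain the least $r$ as in the statement, subject to the points being distinct, with $p_j\in D$ and $q_j\notin D$. This is no restriction. By semicontinuity any points as in the statement can be moved so as to be distinct, and $D$ can then be chosen accordingly.
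\end{proof}

\begin{example}\label{dollar}
Let $X$ be the union of two smooth curves $C_1,C_2$ of genus $2$, meeting in two nodes. Assume that the branches $a_i,b_i\in C_i$ satisfy $h^0(C_i,a_i+b_i)=1$. Let $L$ restrict to $\O(a_1+b_1)$ on $C_1$ and to $\omega_{C_2}$ on $C_2$. Its multidegree $\md=(2,2)$ is stable, and $h^0(X,L)=1$.

Twisting $L$ on $\dot C_2$ preserves the section supported on $C_1$. Twisting it on $\dot C_1$ preserves the nonzero quotient $H^1(\omega_{C_2})$ of $H^1(L)$. By Corollary~\ref{mult}, $\Wmd$ is singular at $L$, although $h^0(X,L)=1$. The map $P(I)\to W(I)$ is an isomorphism where $h^0=1$, so the variety used by Kempf is singular here.
\end{example}

\begin{example}\label{ribbon}
Theorem~\ref{theta} fails for nonreduced curves. Let $C$ be smooth of genus $2$, and let $X=\Spec(\O_C\oplus\omega_C^{-1})$, where $\omega_C^{-1}$ has square zero. The line bundles $L$ on $X$ whose restriction $L_C$ has degree $2$ form a smooth fivefold, fibered over $\Pic^2C$ with fiber $H^1(\omega_C^{-1})\cong k^3$. There is an exact sequence
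$$
0\la L_C\otimes\omega_C^{-1}\la L\la L_C\la0.
$$
So $\chi(L)=0$. The only proper nonzero quotient of $L$ without embedded points is $L_C$, and $\chi(L_C)=1$. Thus $L$ is stable.

The connecting map $H^0(L_C)\to H^1(L_C\otimes\omega_C^{-1})$ is the cup product with the fiber coordinate. If $L_C\ne\omega_C$, it is an isomorphism for a general point of the fiber. So the effective locus is a determinantal divisor $W$. It contains the whole fiber over $\omega_C$, because there $\O_C\subset L$.

We claim that $W$ is singular along this fiber. This is clear where $h^0(L)\ge2$. Where $h^0(L)=1$, the differential of the equation of $W$ is the map $H^1(\O_X)\to H^1(L)$ induced by the section. It factors through $H^1(\O_C)\to H^1(L)$, which is zero because $H^1(L)\to H^1(\omega_C)$ is an isomorphism. So $W$ is singular in codimension one, and is not normal.
\end{example}

\section{The theta divisor at the boundary}

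\subsection{The compactified Jacobian}

\begin{nota}\label{notP}
Let $X$ be connected, and let $\Pb$ be the moduli space of semistable sheaves on $X$, in the sense of \ref{stab}; see \cite{Se}, \cite{Lan}. It is the good quotient by a general linear group of an open subscheme $Q$ of a Quot scheme. Two sheaves give the same point when they have the same stable factors $G_j$. The group $J$ acts on $\Pb$ by tensor product. For nodal curves this is the compactified Jacobian of \cite{Al3} and \cite{Ca}.
\end{nota}

\begin{nota}\label{notTheta}
There is a locally principal subscheme $\Theta\subset\Pb$ whose pull-back to the base of any family of semistable sheaves is the zero scheme of the determinant of cohomology. For nodal curves see \cite{Al3}. We recall the reason in general.

Let $\mathcal I$ be the universal sheaf on $X\times Q$. For a divisor $E$ on $\dot X$ of multidegree zero, let $\theta_E$ be the canonical section of the inverse determinant of cohomology $\mathcal L_E$ of $\mathcal I(E)$. We have equivariant isomorphisms $\mathcal L_E\cong\mathcal L_0\otimes\bigotimes_x(\mathcal I|_{x\times Q})^{-E(x)}$. Hence $\mathcal L_0\otimes\mathcal L_{E+E'}\cong\mathcal L_E\otimes\mathcal L_{E'}$.

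Given a semistable $I$, we have seen that $W(I)\ne J$. Choose $E,E'$ such that $\O(E)$, $\O(E')$ and $\O(E+E')$ lie outside $W(I)$. By (\ref{JH}), the open set of $Q$ where $\theta_E\theta_{E'}\theta_{E+E'}\ne0$ is the preimage of a neighborhood of $[I]$. The invariant function $\theta_0\theta_{E+E'}/(\theta_E\theta_{E'})$ descends to this neighborhood. Two such functions differ by an invariant unit, so they define $\Theta$.
\end{nota}

\subsection{Singularities along the boundary}

\begin{thm}\label{bdry}
Let $X$ be a reduced, connected, projective curve. Let $N$ be the normalization of an irreducible component of $\Pb$ containing a stable point, and let $\Theta_N\subset N$ be the scheme-theoretic preimage of $\Theta$. Assume that $\Theta_N$ is not empty.
\begin{enumerate}[(i)]
\item $\Theta_N$ is an irreducible normal Cartier divisor.
\item In characteristic zero, if $N$ has rational singularities then so has $\Theta_N$.
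\item In positive characteristic, if $N$ is strongly $F$-regular then so is $\Theta_N$.
\end{enumerate}
\end{thm}

\begin{proof}
The action of $J$ lifts to $N$. Let $\DD\subset J\times N$ be the preimage of $\Theta_N$ under the action. The map $(L,n)\mapsto(L,L\cdot n)$ identifies $\DD$ with $J\times\Theta_N$, so it suffices to prove the assertions for $\DD$.

If $n\in N$ lies over $[I]$, the fiber of $\DD\to N$ over $n$ is the scheme $W(I)$. It is a reduced divisor of $J$, possibly empty. Hence $\DD$ is a Cartier divisor, flat over $N$, with geometrically reduced Cohen--Macaulay fibers. Let $N_0\subseteq N$ be the dense open set of smooth points lying over stable sheaves. Theorem~\ref{theta} applies to the fibers over $N_0$.

(i) The generic fiber is irreducible and normal. By flatness $\DD$ is irreducible, and it satisfies Serre's condition $S_2$ because $N$ does. A point of codimension one of $\DD$ lies in the generic fiber, or else is a generic point of the fiber over a point of codimension one of $N$. In the second case $\DD\to N$ is smooth at that point, and $N$ is regular at its image. In both cases $\DD$ is regular there. So $\DD$ is normal.

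(ii) We use the terminology of \cite{KM}. A Cartier divisor in a smooth variety has rational singularities if and only if the corresponding pair is plt; see \cite[5.22, 5.24, 5.50, 5.51]{KM}. So $(J,W(I))$ is plt for stable $I$. For semistable $I$, by (\ref{JH}) it is a smooth pull-back of a product of such pairs. Hence it is log canonical.

Let $N'\to N$ be a resolution, isomorphic over $N_0$, such that $H=N'\smallsetminus N_0$ is a divisor with simple normal crossings. Set $\DD'=\DD\times_NN'$. Over $N_0$, the scheme $\DD'$ is flat over a smooth base and its fibers have rational singularities. So it has rational singularities there \cite{El}, and $(J\times N',\DD')$ is plt away from $J\times H$.

At a point of $N'$, choose local coordinates including equations of the branches of $H$. Apply inversion of adjunction for log canonicity \cite{Ka} to the coordinate hyperplanes, one at a time, starting from the fiber $(J,W(I))$. We find that $(J\times N',\DD'+J\times H)$ is log canonical. Therefore a divisor with center in $J\times H$ has discrepancy greater than $-1$ for $(J\times N',\DD')$. So this pair is plt, and $\DD'$ has rational singularities.

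The map $\rho:\DD'\to\DD$ is proper and birational. Since $N$ has rational singularities, flat base change gives $\RR\rho_*\O_{\DD'}=\O_\DD$. Hence $\DD$ has rational singularities.

(iii) Over $N_0$, the scheme $\DD$ is Gorenstein and its fibers are $F$-rational. So it is strongly $F$-regular there, by \ref{Ffacts}(a) and (c).

Let $(L,n)$ be a closed point of $\DD$. Write $\O$, $\O_J$, $\O_N$ for the local rings of $J\times N$, $J$, $N$ at $(L,n)$, $L$, $n$. Let $\theta\in\O$ be an equation of $\DD$, and let $\theta_n\in\O_J$ be its restriction to the fiber. Choose $0\ne c\in\O_N$ vanishing on $N\smallsetminus N_0$. Since $N$ is strongly $F$-regular, for some power $q>1$ of $p$ there is an $\O_N$-linear map $\O_N^{1/q}\to\O_N$ sending $c^{1/q}$ to $1$. It induces an $\O$-linear map $\sigma:\O'\to\O$, where $\O'$ is the local ring $\O\otimes_{\O_N}\O_N^{1/q}$.

The function $\theta_n$ is a product of equations of strongly $F$-regular hypersurfaces, in disjoint sets of coordinates. By \ref{Ffacts}(c), $\theta_n^{q-1}\notin\fm_L^{[q]}$. So some $\O_J$-linear map $\O_J^{1/q}\to\O_J$ sends $\theta_n^{(q-1)/q}$ to $1$. Tensoring it with $\O_N^{1/q}$ gives an $\O'$-linear map $\psi:\O^{1/q}\to\O'$ which sends $\theta^{(q-1)/q}$ to a unit. Dividing $\psi$ by this unit, we may assume it is $1$.

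Consider the map $h\mapsto\sigma\psi(\theta^{(q-1)/q}h)$ from $\O^{1/q}$ to $\O$. It sends $\theta^{1/q}\O^{1/q}$ into $\theta\O$, and $c^{1/q}$ to $1$. So it descends to $\O/(\theta)$, which is then strongly $F$-regular by \ref{Ffacts}(d).
\end{proof}

\begin{example}
Let $X$ be nodal without separating nodes, with $g\ge1$. The components of $\Pb$ are the closures of the varieties $\Pic^{\md}X$ with $\md$ stable \cite[4.1.5]{Ca}. Their normalizations are toric bundles over an abelian variety; see \cite{OS} and \cite[\S5]{Al2}. Toric varieties have rational singularities in characteristic zero, and are strongly $F$-regular in positive characteristic. So the hypotheses of (ii) and (iii) hold for every component.
\end{example}

\end{document}
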